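\documentclass{amsart}
\usepackage{amsmath,amssymb}

\title[Homomorphisms between holonomic $D$-modules]{Homomorphisms between holonomic $D$-modules by Noether normalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\endo{\operatorname{End}}
\def\ext{\operatorname{Ext}}
\def\gr{\operatorname{gr}}
\def\hom{\operatorname{Hom}}
\def\id{\operatorname{id}}
\def\tor{\operatorname{Tor}}
\def\wt{\operatorname{wt}}
\def\C{{\mathbb C}}
\def\del{\partial}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{algorithm}[theorem]{Algorithm}

\begin{document}

\begin{abstract}
Let $M$ and $N$ be holonomic modules over the Weyl algebra $D$. We give a short proof of the theorem of Tsai and Walther that a basis of $\hom_D(M,N)$ can be computed. After a linear change of the generators of $D$, both modules are finitely generated and torsion-free over the polynomial ring. An indicial equation then bounds the degree of a homomorphism, and linear algebra finds the basis. The same change of generators reduces the isomorphism problem to one determinant and leads to explicit bases of all $\ext^i_D(M,N)$.
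\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a computable subfield of $\C$, let $R=K[x_1,\dots,x_n]$, and let $D=R\langle\del_1,\dots,\del_n\rangle$ be the Weyl algebra. Suppose that two left $D$-modules $M$ and $N$ are given by finite presentations. To specify a homomorphism $M\to N$ is to choose, for each generator of $M$, an element of $N$ so that the relations of $M$ hold. These conditions are $K$-linear, but $N$ has infinite dimension, and the difficulty is to know where in $N$ to look. Tsai and Walther proved the following.

\begin{theorem}[\cite{TW}]\label{thm-main}
There is an algorithm which, from presentations of holonomic $D$-modules $M$ and $N$, computes a finite $K$-basis of $\hom_D(M,N)$.
\end{theorem}

They also computed bases of $\ext^i_D(M,N)$ and decided whether $M\simeq N$. Their proof builds on the computation of the dimensions of these spaces by Oaku, Takayama and Tsai \cite{OTT}. Holonomic duality identifies $\hom_D(M,N)$ with $\tor_n^D(\ext^n_D(M,D),N)$. This space is a derived restriction of an external product over the Weyl algebra in $2n$ variables. The restriction is computed by the algorithm of Oaku and Takayama \cite{OT}, which requires $b$-functions and $V$-strict resolutions, and the resulting classes are carried back through a double complex. One can replace the last step by a search that stops when the known dimension is reached \cite{OTT}, but all the other ingredients remain. These are the only proofs known to us.

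\medskip
In this paper we prove Theorem~\ref{thm-main} without duality, resolutions or restriction. We directly compute a finite-dimensional subspace of $N$ that contains the images of the generators of $M$ under all homomorphisms. Two known ideas are used, and both are proved in full. The first is Noether normalization by a linear symplectic substitution. Aizenbud, Gourevitch and Minchenko \cite[\S3.2]{AGM}, following an unpublished argument of Bernstein, use it to bound the number of independent tempered solutions of a holonomic system; a related normalization is \cite[Lemma 9]{CG}. The second is the classical indicial equation at infinity. It is the standard way to bound degrees of solutions of ordinary equations and of connections; see \cite{Si} for homomorphisms over $K(x)\langle\del\rangle$ in one variable, and \cite{BCEW} for connections in several. Our contribution is the observation that the first idea removes all torsion and all poles from the problem, so that the second is enough for arbitrary holonomic modules. We make no claim about running time.

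Section~\ref{sec-norm} contains the normalization and Section~\ref{sec-poly} the degree bound. Section~\ref{sec-holo} completes the proof of Theorem~\ref{thm-main}. The last two sections recover the companion results of \cite{TW}: Section~\ref{sec-ext} computes $\ext^i_D(M,N)$, and Section~\ref{sec-iso} tests for isomorphism.

\subsection{Notation}
We write $K(x)$ for the fraction field of $R$, and $M(x)=K(x)\otimes_RM$. The action of an operator on a rational function, or entrywise on a matrix, is denoted by $\bullet$. The Euler operator is $\theta=\sum_ix_i\del_i$.

Let $F_k\subset D$ be the span of the $x^\alpha\del^\beta$ with $|\alpha|+|\beta|\le k$, so that $\gr D=K[x,\xi]$. A module $M=D^p/I$ is filtered by the images of the spaces $F_k^p$. It is \emph{holonomic} if these images have dimension $O(k^n)$. Equivalently, the support of $\gr M$ in $\C^{2n}$ has dimension at most $n$.

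\subsection{Basic operations}
We use Gr\"obner bases for ordinary term orders over polynomial rings, over $D$, over $K(x)\langle\del\rangle$, and, in Section~\ref{sec-ext}, over $D[t]$ with $t$ central; see \cite{KW}, \cite{CS} and \cite[Chapter 1]{SST}. These rings are Noetherian. For a submodule of a free module of finite rank, a Gr\"obner basis gives a monomial basis of the quotient over the coefficient field, normal forms, expressions of members in terms of the generators, and syzygies. For an order refining total degree, the symbols of a Gr\"obner basis of $I\subset D^p$ present $\gr(D^p/I)$.

As in \cite{TW}, where it is Step 2 of the restriction algorithm, the operations available in $K$ include bounding the integer roots of a nonzero $b\in K[z]$. No proof can do with less. Indeed, for $n=1$ the polynomial solutions of $b(\theta)$ are spanned by the $x^k$ with $b(k)=0$, so any algorithm as in Theorem~\ref{thm-main} finds the nonnegative integer roots of $b(z)$ and of $b(-z)$.

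\section{Basic normalization}\label{sec-norm}

Let $S$ be a symmetric $n\times n$ matrix over $K$, and put $y_i=x_i+\sum_jS_{ij}\del_j$. Then
\[
[y_i,y_j]=S_{ij}-S_{ji}=0,\qquad [\del_i,y_j]=[\del_i,x_j].
\]
So $y,\del$ is another system of Weyl generators of $D$. A presentation is rewritten in these generators by substituting $x=y-S\del$. The modules and the maps between them stay the same.

\begin{lemma}[cf.\ {\cite[\S3.2]{AGM}}]\label{lem-norm}
Given a holonomic module $M$, one can compute a symmetric integer matrix $S$ and finitely many elements that generate $M$ over $K[y_1,\dots,y_n]$.
\end{lemma}

\begin{proof}
The graded module $\gr M$ has a projective support $Z\subset\mathbb P^{2n-1}(\C)$ of dimension at most $n-1$. Let $\Sigma$ be the space of complex symmetric matrices, and consider
\[
\Gamma=\{([x:\xi],S)\in Z\times\Sigma \mid x+S\xi=0\}.
\]
Over a point of $Z$ with $\xi=0$, the fiber of $\Gamma$ is empty. If some $\xi_j\neq0$, then $S\mapsto S\xi$ maps $\Sigma$ onto $\C^n$, as one sees from the matrices supported in row and column $j$. The fiber then has codimension $n$ in $\Sigma$. Hence $\dim\Gamma<\dim\Sigma$. Since integer matrices are Zariski dense in $\Sigma$, one of them lies outside the projection of $\Gamma$. For this $S$ the module
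\[
\gr M\,/\,(x+S\xi)\gr M
\]
is supported at the origin, and therefore has finite dimension over $K$. A commutative Gr\"obner basis tests this finiteness, so we find a suitable $S$ by trying the symmetric integer matrices in turn.

Lift a monomial basis of the quotient to elements $u_1,\dots,u_m$ of $M$. An element of $M$ of filtration degree $k$ is then a $K$-combination of the $u_j$, plus a sum $u'_0+\sum_iy_iu'_i$ in which all $u'_i$ have degree less than $k$. By induction on $k$, the $u_j$ generate $M$ over $K[y]$.
\end{proof}

Call a $D$-module \emph{smooth} if it is finitely generated over $R$.

\begin{lemma}\label{lem-torsion}
A smooth module is torsion-free over $R$.
\end{lemma}

\begin{proof}
This is well known. Let $T$ be the torsion submodule. If $fu=0$ with $f\in R$, then $f^2\del_iu=\del_if^2u-2(\del_i\bullet f)fu=0$. Thus $T$ is stable under the $\del_i$. As $T$ is finitely generated over $R$, some nonzero polynomial $f$ kills it; take one of least degree. Each $\del_i\bullet f=\del_if-f\del_i$ also kills $T$, and so is zero. Hence $f$ is constant and $T=0$.
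\end{proof}

Suppose that $M$ is smooth, with known $R$-generators. By Lemma~\ref{lem-torsion} it embeds in the finite-dimensional $K(x)$-space $M(x)$. A Gr\"obner basis over $K(x)\langle\del\rangle$ of the relations of $M$ gives a basis of $M(x)$ and the coordinates of any element. Divide this basis by a common denominator of the coordinates of the $R$-generators. We obtain a basis $v_1,\dots,v_r$ of $M(x)$ with
\begin{equation}\label{eqn-embed}
M\subseteq Rv_1\oplus\dots\oplus Rv_r=R^r.
\end{equation}

\section{Polynomial solutions}\label{sec-poly}

We next bound the degree of a polynomial that is a given linear form in a solution of a first order system. Only the Euler operator is involved.

\begin{lemma}\label{lem-degree}
Given an $m\times m$ matrix $G$ and a row vector $\ell$ of length $m$, both over $K(x)$, one can compute an integer $d$ with the following property. If a column $g\in K(x)^m$ satisfies $\theta\bullet g=Gg$, and $f=\ell g$ is a nonzero polynomial, then $\deg f\le d$.
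\end{lemma}

\begin{proof}
Put $\ell_0=\ell$ and $\ell_{k+1}=\theta\bullet\ell_k+\ell_kG$, so that $\theta^k\bullet f=\ell_kg$. The $m+1$ rows $\ell_0,\dots,\ell_m$ are dependent over $K(x)$. Compute a relation $\sum_kp_k\ell_k=0$ with $p_k\in R$ not all zero. Then $f$ is killed by the operator
\[
\sum_kp_k\theta^k=\sum_\alpha x^\alpha b_\alpha(\theta),\qquad b_\alpha\in K[z],
\]
which does not depend on $g$. Choose $\alpha$ with $b_\alpha\ne0$ and $|\alpha|$ maximal. If $f$ has degree $e$ and leading form $f_e$, then the part of degree $|\alpha|+e$ of the equation for $f$ reads
\[
\Big(\sum_{|\beta|=|\alpha|}b_\beta(e)\,x^\beta\Big)f_e=0 .
\]
Hence $b_\alpha(e)=0$. Take for $d$ an upper bound on the integer roots of $b_\alpha$.
\end{proof}

\section{Holonomic solutions}\label{sec-holo}

The following algorithm proves Theorem~\ref{thm-main}, including the finiteness of the dimension.

\begin{algorithm}\label{alg-hom}
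(Holonomic solutions by normalization)

\noindent{\sc Input}: Holonomic modules $M=D^{r_0}/M_0$ and $N=D^{s_0}/N_0$. The generators of $M$ are denoted $e_1,\dots,e_{r_0}$.

\noindent{\sc Output}: A $K$-basis of $\hom_D(M,N)$.

\begin{enumerate}
\item Apply Lemma~\ref{lem-norm} to $M\oplus N$, rewrite the presentations in $y,\del$, and rename $y$ as $x$. Now $M$ and $N$ are smooth, with known $R$-generators.

\item Compute bases $v_1,\dots,v_r$ of $M(x)$ and $w_1,\dots,w_s$ of $N(x)$ as in (\ref{eqn-embed}), so that $M\subseteq R^r$ and $N\subseteq R^s$. Compute the coordinate row $c_i$ of each $e_i$, and the matrices $A$, $B$ over $K(x)$ with
\[
\theta v_i=\sum_jA_{ij}v_j,\qquad \theta w_i=\sum_jB_{ij}w_j.
\]

\item Regard
\begin{equation}\label{eqn-system}
\theta\bullet\Phi=A\Phi-\Phi B
\end{equation}
as a system for the $rs$ entries of an $r\times s$ matrix $\Phi$. Apply Lemma~\ref{lem-degree} to this system and each of the linear forms $(c_i\Phi)_j$. Let $d\ge0$ be at least as large as all the bounds obtained.

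\item Compute a $K$-basis of the space $W$ of elements of $N\subseteq R^s$ whose coordinates have degree at most $d$.

\item Solve the $K$-linear equations $\sum_iq_iu_i=0$ for $(u_1,\dots,u_{r_0})\in W^{r_0}$, where $(q_1,\dots,q_{r_0})$ runs through the given generators of $M_0$. Return the maps $e_i\mapsto u_i$ for a basis of solutions, written in the original generators of $D$.
\end{enumerate}
\end{algorithm}

\begin{proof}
The space $W$ is the kernel of the normal form map modulo $N$ on the finite-dimensional space of vectors in $R^s$ of degree at most $d$. So it can be computed. Expressing its basis in the $R$-generators of $N$ gives representatives in $D^{s_0}$. Step 5 is then finite linear algebra on normal forms modulo $N_0$, and it finds exactly the homomorphisms that send every $e_i$ into $W$.

We must show that every homomorphism $\varphi:M\to N$ does so. Its $K(x)$-linear extension $M(x)\to N(x)$ commutes with $\theta$. Write $\varphi(v_i)=\sum_j\Phi_{ij}w_j$. By the Leibniz rule, the identities $\theta\varphi(v_i)=\varphi(\theta v_i)$ say that $\theta\bullet\Phi+\Phi B=A\Phi$, which is (\ref{eqn-system}). The coordinates of $\varphi(e_i)$ are the $(c_i\Phi)_j$, and they are polynomials because $N\subseteq R^s$. By Lemma~\ref{lem-degree} they have degree at most $d$. Thus $\varphi(e_i)\in W$.
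\end{proof}

\begin{example}
Let $n=1$, $M=D/D(x\del-a)$ and $N=D/Dx$, and let $\delta$ be the class of $1$ in $N$. Over $K[x]$ the module $N$ is torsion and not finitely generated. With $y=x+\del$, both modules are finitely generated over $K[y]$, and $N=K[y]\delta$ with $\del\delta=y\delta$. The assignment $1\mapsto f(y)\delta$ defines a homomorphism exactly when $f''+yf'+(a+1)f=0$. With $\theta=y\del$ this becomes
\[
\big(y^2(\theta+a+1)+\theta(\theta-1)\big)\bullet f=0,
\]
so a nonzero $f$ has degree $-a-1$. For $a=-3$ the solutions of degree at most $2$ are the multiples of $y^2+1$. Hence $\hom_D(M,N)$ is spanned by $1\mapsto(y^2+1)\delta=\del^2\delta$.
\end{example}

\section{Extensions}\label{sec-ext}

Let $X^\bullet$ be a resolution of $M$ by free $D$-modules of finite rank. In this section we compute cocycles whose classes form a basis of
\[
\ext^i_D(M,N)=H^i(\hom_D(X^\bullet,N)).
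\]
For $i\geq1$, the usual pushout of $X^\bullet$ along such a cocycle is the corresponding Yoneda extension.

Normalization reduces the problem to the case $N=R$. All tensor products below are over $R$. Recall that $\otimes$ and $\hom_R$ of two $D$-modules are $D$-modules by the Leibniz rule, and that the $D$-linear maps are the $R$-linear maps killed by all $\del_j$.

\begin{lemma}\label{lem-tensor}
Let $N$ be smooth, $N^*=\hom_R(N,R)$, and $L=M\otimes N^*$. Let $P^\bullet$ be a free resolution of the $D$-module $L$.
\begin{enumerate}
\item $N$ is projective over $R$, so that $N^*\otimes N\simeq\endo_R(N)$.
\item If $c\in N^*\otimes N$ corresponds to $\id_N$, then the map $M\to L\otimes N$, $u\mapsto u\otimes c$, lifts to a $D$-linear chain map $\pi:X^\bullet\to P^\bullet\otimes N$. For any such lift,
\[
\hom_D(P^\bullet,R)\longrightarrow\hom_D(X^\bullet,N),\qquad \psi\mapsto(\psi\otimes\id_N)\circ\pi,
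\]
is a quasi-isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
The natural map $N^*\otimes N\to\endo_R(N)$ is $D$-linear and becomes bijective over $K(x)$. Its cokernel is smooth and torsion, hence zero by Lemma~\ref{lem-torsion}. So $\id_N$ is in the image, and the dual basis lemma gives (1).

For $D$-modules $Y$ and $Z$, tensoring with $c$ now gives the usual bijection $\hom_R(Y\otimes N^*,Z)\simeq\hom_R(Y,Z\otimes N)$. It commutes with the $\del_j$ because they kill $c$. It therefore restricts to a natural bijection
\begin{equation}\label{eqn-adjoint}
\hom_D(Y\otimes N^*,Z)\simeq\hom_D(Y,Z\otimes N).
\end{equation}
Tensoring with $N$ is exact, so by (\ref{eqn-adjoint}) each $X^{-j}\otimes N^*$ is projective over $D$. Tensoring with $N^*$ is exact too, so $X^\bullet\otimes N^*$ is a projective resolution of $L$. Under (\ref{eqn-adjoint}), the lifts $\pi$ correspond to the chain maps $X^\bullet\otimes N^*\to P^\bullet$ over $\id_L$. Such maps exist and are homotopy equivalences. Apply $\hom_D(-,R)$ and use (\ref{eqn-adjoint}) with $Z=R$ to obtain (2).
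\end{proof}

The case $N=R$ is handled by the truncation method of Oaku and Takayama \cite{OT}, which we apply directly to the solution complex. We include a full proof. Its polynomial $b$ is a $b$-function, obtained as in \cite[\S5.1]{SST} from the finiteness of an endomorphism ring.

\begin{lemma}\label{lem-truncate}
Given a holonomic module $L=D^p/I$, one can compute, to any length, a free resolution $P^\bullet$ of $L$ and a subcomplex of $\hom_D(P^\bullet,R)$ with finite-dimensional terms whose inclusion is a quasi-isomorphism.
\end{lemma}

\begin{proof}
\emph{The resolution.} Grade $D[t]$ by the weights $\wt x_j=\wt t=1$ and $\wt\del_j=-1$, and give the basis of $D[t]^p$ weight $0$. Homogenize an element of $D^p$ by multiplying its components of lower weight by powers of $t$. Let $J\subset D[t]^p$ be generated by the homogenized generators of $I$. Using syzygies, replace $J$ by $\{u\mid tu\in J\}$ until it no longer grows. The final $J$ is graded, becomes $I$ at $t=1$, and contains the homogenization of every element of $I$.

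Compute a graded free resolution of $\tilde L=D[t]^p/J$. Multiplication by $t$ is injective on $\tilde L$ by construction, and multiplication by $t-1$ is injective because $\tilde L$ is graded. So setting $t=1$ gives a free resolution $P^\bullet$ of $L$, and setting $t=0$ gives a graded free resolution $\bar P^\bullet$ of $\bar L=\tilde L/t\tilde L$. The two have the same weighted bases, and their differentials differ by terms of lower weight.

\emph{The Euler endomorphism.} Write $\bar L=D^p/\bar I$. The top weight components of the elements of $I\cap F_k^p$ span a subspace of $\bar I\cap F_k^p$ of dimension $\dim(I\cap F_k^p)$. Hence $\bar L$ is holonomic, and $\endo_D(\bar L)$ is finite-dimensional by Section~\ref{sec-holo}.

On a graded $D$-module, put $\varepsilon(u)=(\theta-\wt u)u$ for homogeneous $u$. This map is $D$-linear, since $[\theta,a]=(\wt a)a$ for homogeneous $a\in D$. It commutes with all $D$-linear maps of weight $0$. By finite-dimensionality, $b(\varepsilon)=0$ on $\bar L$ for some nonzero $b\in K[z]$. We find $b$ by evaluating $1,\varepsilon,\varepsilon^2,\dots$ on the generators of $\bar L$ until a linear relation appears. The chain map $b(\varepsilon)$ of $\bar P^\bullet$ lifts the zero map, so it is null-homotopic by a homotopy of weight $0$.

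\emph{The truncation.} Let $C_k\subset\hom_D(P^\bullet,R)$ consist of the $\psi$ such that $\deg\psi(e)\le\wt e+k$ for every basis element $e$. The $C_k$ are subcomplexes with finite-dimensional terms, and their union is $\hom_D(P^\bullet,R)$. The quotient $C_k/C_{k-1}$ is the complex of $D$-linear maps $\bar P^\bullet\to R$ of weight $k$. Such a map satisfies $\psi\circ\varepsilon=k\psi$, by Euler's identity. Therefore multiplication by $b(k)$ is null-homotopic on $C_k/C_{k-1}$, and this complex is exact whenever $b(k)\neq0$. If $d$ is an upper bound for the integer roots of $b$, then $C_d$ is the required subcomplex.
\end{proof}

\begin{algorithm}
(Extensions by normalization)

\noindent{\sc Input}: Holonomic modules $M$ and $N$, the resolution $X^\bullet$, and an integer $i\ge0$.

\noindent{\sc Output}: Cocycles $X^{-i}\to N$ whose classes form a basis of $\ext^i_D(M,N)$.

\begin{enumerate}
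\item Perform Steps 1 and 2 of Algorithm~\ref{alg-hom}.
\item Compute a $D$-presentation of $L=M\otimes N^*$, and the element $c$.
\item By Lemma~\ref{lem-truncate}, compute $P^\bullet$ and cocycles $\psi_1,\dots,\psi_k$ that give a basis of $H^i(\hom_D(P^\bullet,R))$.
\item Compute a lift $\pi$ as in Lemma~\ref{lem-tensor} in degrees $0,\dots,-i$. Return the maps $(\psi_j\otimes\id_N)\circ\pi$.
\end{enumerate}
\end{algorithm}

\begin{proof}
By the two lemmas, we need only check that Steps 2 and 4 are effective and that $L$ is holonomic.

From $M\subseteq R^r$ and $N\subseteq R^s$, commutative syzygies give $R$-presentations of $M$, $N$, $N^*$ and $L$. Expressing $\id_N$ in the images of the generators of $N^*\otimes N$ gives $c$. For the $R$-generators $u_h$ of $L$, the Leibniz rule gives formulas $\del_ju_h=\sum_la_{jhl}u_l$ with $a_{jhl}\in R$. These formulas and the $R$-relations present $L$ over $D$. Indeed, the module they present maps onto $L$, is spanned over $R$ by the $u_h$, and satisfies all their $R$-relations. If $e\geq1$ bounds the degrees of the $a_{jhl}$, then every element of $F_ku_h$ is a combination of the $u_l$ with coefficients of degree at most $ek$. So $L$ is holonomic.

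To construct $\pi$ we need one preimage in $P^{-j}\otimes N$ for each basis element of $X^{-j}$. These preimages exist because $P^\bullet\otimes N$ resolves $L\otimes N$. The $R$-module $L\otimes N$ has a known presentation, and $P^{-j}\otimes N$ is a direct sum of copies of $N$, since $D$ is free over $R$ on the $\del^\beta$. So the elements of these modules can be listed and compared, and a search finds the preimages.
\end{proof}

\section{Isomorphism classes}\label{sec-iso}

After normalization, one can read off from the matrix $\Phi$ of a homomorphism whether it is invertible.

\begin{algorithm}
(Isomorphism test)

\noindent{\sc Input}: Holonomic modules $M$ and $N$.

\noindent{\sc Output}: An isomorphism $M\to N$, or ``No'' if there is none.

\begin{enumerate}
\item Run Algorithm~\ref{alg-hom}. Let $\Phi_1,\dots,\Phi_k$ be the $r\times s$ matrices over $K(x)$ of the resulting basis $\varphi_1,\dots,\varphi_k$.
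\item If $r\ne s$, or if $\Delta(\mu)=\det(\sum_j\mu_j\Phi_j)$ is zero in $K(x)[\mu_1,\dots,\mu_k]$, return ``No''.
\item Otherwise find $a\in\{0,\dots,r\}^k$ with $\Delta(a)\ne0$, and return $\sum_ja_j\varphi_j$.
\end{enumerate}
\end{algorithm}

\begin{proof}
An isomorphism has an invertible matrix. Conversely, if the matrix of $\varphi$ is invertible, then the kernel and cokernel of $\varphi$ are smooth and torsion, so they vanish by Lemma~\ref{lem-torsion}. Finally, a nonzero polynomial of degree at most $r$ cannot vanish on all of $\{0,\dots,r\}^k$.
\end{proof}

\end{document}
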